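\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{On Non-Scattering Shapes for Operators of Divergence Form\\ and a Characterization of Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scattering by a homogeneous anisotropic inhomogeneity of Lipschitz shape in $\RR^d$, $d\ge2$, with a definite contrast in the conductivity. We ask for which shapes non-scattering survives a change of the material. For an ellipsoid, every transmission eigenfunction comes from an incident field. For every other shape and almost every material, we prove that each real transmission eigenvalue has an eigenfunction which does not. In particular, no simple transmission eigenvalue is a non-scattering wave number. If the shape is also semialgebraic, or if its Dirichlet spectrum has no accidental degeneracy, then for almost every material every incident field scatters at every wave number. No boundary singularity is required, and no non-degeneracy condition is imposed on the incident field.
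\end{abstract}

\noindent{\bf Key words:} non-scattering wave numbers, transmission eigenvalues, anisotropic media, ellipsoids, analytic continuation

\noindent{\bf AMS subject classifications:} 35P25, 35R30, 35J25, 32D15

\section{Introduction}
A wave number is non-scattering for an inhomogeneity if some incident wave passes it without leaving a trace outside. Such a wave number is a transmission eigenvalue whose eigenfunction extends to a solution of the Helmholtz equation in the whole space. Real transmission eigenvalues exist for general shapes \cite{CCH}, and for an isotropic ball all of them are non-scattering. A basic problem is to decide which other shapes behave like the ball. We refer to \cite{CV26} for a survey.

Most of what is known concerns singular boundaries. Corners scatter when the contrast is in the lower order term \cite{BPS14,ElH18}. Cakoni and Xiao \cite{CX21} treated a contrast in the main operator in the plane, up to an exceptional class of angles and incident fields, and pointed to conical points in $\RR^3$ and to anisotropic media as open cases. Free boundary methods show that non-scattering forces regularity of the boundary under a non-degeneracy condition on the incident field \cite{CV23,SS21,CVX23}. Without such a condition they handle planar corners, and edges, under a restriction on the angle when the conductivity jumps \cite{KSS25}. General conical points are listed as open in \cite{KSS26}. Some restriction is necessary: when the conductivity and the potential are the same scalar, rectangles, certain sectors and ellipsoids are all non-scattering \cite{CVX23,CHLX}. For analytic boundaries there are necessary conditions on the incident wave \cite{HV25,Hov26}, results for plane waves \cite{HV26}, and finiteness results for a fixed Herglotz density \cite{VX21}. These do not single out the shapes that scatter all waves.

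In this paper we fix the shape and vary the material. Theorem~\ref{thm:main} shows that, for any Lipschitz shape other than an ellipsoid and for almost every homogeneous material, no transmission eigenspace consists entirely of non-scattered waves. For two large classes of shapes it shows that there is no non-scattered wave at all. The first class contains all semialgebraic bodies, hence polyhedra, circular cones, tori and algebraic ovaloids. The second contains all bodies with simple Dirichlet spectrum, a generic property \cite{Uhl76}. Theorem~\ref{thm:ell} is the easy converse: for ellipsoids, all transmission eigenfunctions are non-scattered. The result is a scattering counterpart of the characterizations of ellipsoids in the Eshelby problem \cite{KM08} and in the Khavinson--Shapiro problem \cite{KS92,SZ26}. Section~\ref{sec:conc} lists the cases that remain open.

The proof is global. We regard the transmission eigenvalues of all materials as one complex hypersurface. By Hartogs' lemma, entireness spreads from a set of materials of positive measure to a whole component of it, in an approximate form when the eigenvalues are multiple. On that component we let the material conduct in essentially one direction. The interior field then solves an ordinary differential equation along each chord, and cannot satisfy the transmission conditions at a third point of the complexified boundary on the same line. This forces the boundary to be a quadric. The complexified boundary was used for non-scattering in \cite{HV25}, and the extension of eigenfunctions was studied in \cite{EP95}. Other borrowed tools are credited where they are used.

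Section~\ref{sec:form} formulates the problem. Section~\ref{sec:cont} contains the continuation in the material parameters, and Section~\ref{sec:chord} the analysis along a chord. The main theorems are proved in Section~\ref{sec:main} and applied in Section~\ref{sec:appl}.

\section{Formulation of the scattering problem}\label{sec:form}
Throughout, $D\subset\RR^d$, $d\ge 2$, is a bounded connected Lipschitz domain with connected exterior. A \emph{material} is a pair $(A,c)$, where $c>0$ and $A$ is a real symmetric positive definite matrix such that $A-I$ is positive or negative definite. ``Almost every'' refers to Lebesgue measure on this open set of pairs. The total field $u=u^{\rm in}+u^{\rm sc}$ solves
\[
\nabla\cdot\big(I+(A-I)\chi_D\big)\nabla u+k^2\big(1+(c-1)\chi_D\big)u=0\quad\text{in }\RR^d,
\]
where $k>0$ and $u^{\rm sc}$ satisfies the Sommerfeld radiation condition. As in \cite{CX21}, an \emph{incident field} is a nonzero solution of $\Delta u^{\rm in}+k^2u^{\rm in}=0$ in all of $\RR^d$. Every such solution extends to an entire function on $\CC^d$. The field \emph{scatters} if the far field pattern of $u^{\rm sc}$ is not zero.

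\subsection{A consequence of the non-scattering phenomenon}
By Rellich's lemma, $u^{\rm in}$ does not scatter if and only if $v=u^{\rm in}|_D$ and some $u\in H^1(D)$ satisfy
\begin{equation}\label{eq:TE}
\nabla\cdot A\nabla u+k^2cu=0,\quad \Delta v+k^2v=0\ \text{ in }D,\qquad u=v,\quad \nu\cdot A\nabla u=\partial_\nu v\ \text{ on }\partial D.
\end{equation}
We call $k>0$ a \emph{transmission eigenvalue} if \eqref{eq:TE} has a nonzero solution $(u,v)\in H^1(D)^2$, and a \emph{simple} one if the solution space has dimension one. A solution is \emph{entire} if $v$ is the restriction of an entire function.

\begin{defn}
A transmission eigenvalue is \emph{non-scattering} if some eigenfunction is entire, and \emph{fully non-scattering} if all of its eigenfunctions are entire.
\end{defn}

We measure entireness by polynomial approximation. Let $\cH=\{v\in H^1(D):\Delta v\in L^2(D)\}$ with the graph norm, and let $\cP_m$ be the space of polynomials of degree at most $m$. Let $\Pi_m$ be the orthogonal projection of $\cH$ onto $\cP_m$, and put $T_m=I-\Pi_m$. Recall that for every compact $K\subset\CC^d$,
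\begin{equation}\label{eq:BW}
\sup_K|P|\le C_K^{\,m+1}\|P\|_{L^2(D)},\qquad P\in\cP_m .
\end{equation}
A sequence $\delta_m\ge0$ is called \emph{negligible} if $\delta_m^{1/m}\to0$.

\begin{lem}\label{lem:entire}
A function $v\in\cH$ is entire if and only if $\|T_mv\|_{\cH}$ is negligible. The same holds for the distance from $v$ to $\cP_m$ in $H^1(D)$.
\end{lem}
\begin{proof}
If $v$ is entire, use its Taylor polynomials. Conversely, if $P_m$ are best approximations, then by \eqref{eq:BW} the series $\sum(P_{m+1}-P_m)$ converges locally uniformly in $\CC^d$.
\end{proof}

\section{Continuation in the material parameters}\label{sec:cont}
We embed \eqref{eq:TE} in the family
\begin{equation}\label{eq:fam}
\nabla\cdot A\nabla u+\mu u=0,\quad \Delta v+\lambda v=0\ \text{ in }D,\qquad u=v,\quad \partial_\nu v=a\,\nu\cdot A\nabla u\ \text{ on }\partial D,
\end{equation}
with complex parameters $\theta=(A,\mu,a,\lambda)$, where $A$ is symmetric and $\operatorname{Re}A>0$. We allow $a=\infty$, where the last condition reads $\nu\cdot A\nabla u=0$. The solution space $K(\theta)$ is the kernel of an operator
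\[
\{(u,v)\in H^1(D)^2:u-v\in H^1_0(D)\}\to H^{-1}(D)^2\times H^{-1/2}(\partial D)
\]
that depends holomorphically on $\theta$.

Let $\Lambda_{A,\mu}$ be the Dirichlet-to-Neumann map of $\nabla\cdot A\nabla+\mu$. The terms containing $\lambda$ and $\mu$ are compact, and solving the two Dirichlet problems reduces the principal part to $\Lambda_{I,0}-a\Lambda_{A,0}$. If $A$ is real with extreme eigenvalues $A_-\le A_+$, the Dirichlet principle gives $A_-\Lambda_{I,0}\le\Lambda_{A,0}\le A_+\Lambda_{I,0}$. Hence the operator is Fredholm of index zero whenever $A>0$ is real and $a\notin[1/A_+,1/A_-]$. Let $\cO'$ be the connected component containing these triples $(A,\mu,a)$ of the open set where the operator is Fredholm of index zero. The problem is uniquely solvable for real $A>0$ and $a,\lambda,\mu<0$. Therefore
\[
X=\{\theta\in\cO'\times\CC:\ K(\theta)\ne0\}
\]
is a complex hypersurface. For $\theta\in X$ put
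\[
\sigma_m(\theta)=\min\{\|T_mv\|_{\cH}:\ (u,v)\in K(\theta),\ \|(u,v)\|_{H^1}=1\}.
\]

\begin{prop}\label{prop:cont}
Suppose that the materials having a non-scattering wave number do not form a null set. Then $X$ has an irreducible component $X_0$ with the following properties.
\begin{enumerate}
\item[(i)] Each point of $X_0$ has a neighborhood in $X_0$ on which $\sup\sigma_m$ is negligible.
\item[(ii)] There is a Neumann eigenvalue $\lambda_N$ of $D$ such that $(A,\mu,0,\lambda_N)\in X_0$ for all real $A>0$ and $\mu<0$.
\item[(iii)] $X_0$ contains a point $\theta_D$ at which $K(\theta_D)=\{0\}\times\Psi$, where $\Psi$ is a Dirichlet eigenspace of $D$.
\end{enumerate}
If the materials having a fully non-scattering wave number do not form a null set, then $X_0$ can be chosen so that, in addition, $\Psi$ contains a nonzero entire function.
\end{prop}

\begin{proof}
We use standard facts on analytic sets \cite{Chi89} and plurisubharmonic functions \cite{Hor94}. Put $N=\dim\cO'=\dim X$.

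\emph{Step 1: choice of $X_0$.} For an irreducible component $X_0$, let $r$ be the minimum of $\dim K$ on $X_0$. Let $Y\subset X_0$ be the set of regular points of $X$ where $\dim K=r$. Then $Y$ is a connected manifold, $X_0\setminus Y$ is analytic of lower dimension, and $K$ is a holomorphic vector bundle over $Y$.

Let $E$ be the set of materials in the hypothesis. To $(A,c)\in E$, with its wave number $k$, and to any $a>0$, we attach the point $(A/a,\,k^2c/a,\,a,\,k^2)\in X$. Denote the set of these points by $\hat E$. The holomorphic map $(A,\mu,a,\lambda)\mapsto(aA,\,a\mu/\lambda,\,a)\in\CC^N$ sends $\hat E$ onto $E\times(0,\infty)$. It sends pluripolar subsets of each $Y$, and analytic sets of dimension less than $N$, to pluripolar sets. Pluripolar sets meet $\RR^N$ in null sets, and $X$ has countably many components. So we can choose $X_0$ such that $\hat E\cap Y$ is not pluripolar in $Y$.

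\emph{Step 2: proof of (i).} Regard $T_m$ as the map $(u,v)\mapsto T_mv$ on $K(\theta)$. It depends holomorphically on $\theta$, since $\Delta v=-\lambda v$. Take $j=r$ in the general case and $j=1$ in the fully non-scattering case. By Lemma~\ref{lem:entire}, the norm of the exterior power $\bigwedge^jT_m$ is negligible at each point of $\hat E\cap Y$. In a local holomorphic frame, the functions $m^{-1}\log\|\bigwedge^jT_m\|$ are plurisubharmonic and locally uniformly bounded above, and they tend to $-\infty$ on a non-pluripolar set. By Hartogs' lemma and the connectedness of $Y$, they tend to $-\infty$ locally uniformly on $Y$.

Now let $\theta_0\in X_0$. Near $\theta_0$, the Lyapunov--Schmidt reduction identifies $K(\theta)$ holomorphically with the kernel of a square matrix $M(\theta)$. The closure $Z$ of $\{(\theta,\xi):\theta\in Y,\ \xi\in\bigwedge^j\ker M(\theta)\}$ is an analytic set. Its part over $Y$ is the complement of a nowhere dense analytic subset. By the maximum principle, near any point of $Z$ all holomorphic functions are bounded by their maximum on a fixed compact subset of the part over $Y$. We apply this to $(\bigwedge^jT_m)\xi$ and cover $Z\cap\{\theta=\theta_0,\ |\xi|=1\}$ by finitely many such neighborhoods. It follows that $\|\bigwedge^jT_m\|$ is negligible, uniformly for $\theta\in Y$ near $\theta_0$.

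On $Y$ we have $\sigma_m^j\le\|\bigwedge^jT_m\|$. Moreover, if $\theta_i\to\theta$, then unit vectors in $K(\theta_i)$ have a subsequence converging to a unit vector in $K(\theta)$. Since $Y$ is dense in $X_0$, this proves (i). When $j=1$ the limit vector works for all $m$ at once, so every $K(\theta)$ with $\theta\in X_0$ contains a nonzero entire element. The last assertion will therefore follow from (iii).

\emph{Step 3: a self-adjoint point of $Y$.} For $\theta'\in\cO'$ let $F(\theta')=\{\lambda:(\theta',\lambda)\in X_0\}$. If $\theta'$ is real and $a\ne0,\infty$, then Green's formula and unique continuation give $F(\theta')\subset\RR$. Off the proper analytic set $\{\theta':i\in F(\theta')\}$ define
\[
\psi(\theta')=\max_{\lambda\in F(\theta')}\big(-\log|\lambda-i|\big),\qquad\max\emptyset=-\infty .
\]
This function is upper semicontinuous because $X_0$ is closed. Near a maximizing $\lambda$, the set $X_0$ is given by a Weierstrass polynomial in $\lambda$. The maximum over the roots of that polynomial is plurisubharmonic and touches $\psi$ from below. Hence $\psi$ is plurisubharmonic. It is finite at the projection of any point of $\hat E\cap Y$, so the set where $F$ is empty is pluripolar. The projection of $X_0\setminus Y$ is pluripolar as well. Thus $Y$ contains a point $(A,\mu,-s_1,\lambda_1)$ with real $A>0$, $\mu<0$ and $s_1>0$.

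\emph{Step 4: proof of (ii).} Fix these $A$ and $\mu$. The operator $\Lambda=\Lambda_{A,\mu}$ is coercive on $H^{1/2}(\partial D)$. For $a=-s$, problem \eqref{eq:fam} is the eigenvalue problem for the form $\|\nabla v\|^2+s\langle\Lambda v,v\rangle$ on $H^1(D)$. By Rellich's theorem \cite[Ch.~VII]{Kato}, there is a real analytic eigenpair $\lambda(s),v(s)$, $s\ge0$, with $\|v(s)\|_{L^2}=1$ and $\lambda(s_1)=\lambda_1$. Since $X=X_0$ near the starting point, the whole branch lies in $X_0$.

The number $\lambda_N=\lambda(0)$ is a Neumann eigenvalue. Near $(A,\mu,0,\lambda_N)$ we have $X\cap\{a=0\}=\{a=0,\ \lambda=\lambda_N\}$. The set $X_0\cap\{a=0\}$ has codimension at most two, so it contains an open piece of this manifold. The identity theorem gives (ii).

\emph{Step 5: proof of (iii).} We have $\lambda'=\langle\Lambda v,v\rangle\ge0$ and $s\lambda'\le\lambda$, so $\lambda(s)\le Cs$ for $s\ge1$. Suppose that $\lambda(s)\to\infty$. Cutting off an $H^1$ extension of $g\in H^{1/2}(\partial D)$ at distance $\lambda^{-1/2}$ from $\partial D$, we get an extension $G$ with
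\[
\|\nabla G\|_{L^2}+\lambda^{1/2}\|G\|_{L^2}\le C\lambda^{1/4}\|g\|_{H^{1/2}} .
\]
Since $\|\nabla v\|_{L^2}\le\lambda^{1/2}$, Green's formula gives $\|\partial_\nu v\|_{H^{-1/2}}\le C\lambda^{3/4}$. Hence $s\lambda'=-\langle\partial_\nu v,v\rangle\le C\lambda^{3/4}(\lambda')^{1/2}$, that is, $\lambda'\le C\lambda^{3/2}s^{-2}$. Integrating over $(s,\infty)$ yields $\lambda(s)\ge s^2/C$, a contradiction.

So $\lambda(s)$ has a finite limit $\lambda_D$, and $\theta_D=(A,\mu,\infty,\lambda_D)$ lies in the closed set $X_0$. At this point $u$ solves a homogeneous Neumann problem with $\mu<0$. Thus $u=0$ and $v$ is a Dirichlet eigenfunction.
\end{proof}

\section{Local analysis of solutions along a chord}\label{sec:chord}
A \emph{chord} is an open segment in $D$ with both ends on $\partial D$. It is \emph{regular} if, at both ends, $\partial D$ is real analytic and transversal to it. Choose orthonormal coordinates $x=(t,y)\in\RR\times\RR^{d-1}$ in which a given regular chord lies on the line $y=y_0$. Near its ends, $\partial D$ consists of two graphs $t=t_1(y)$ and $t=t_2(y)$, with $t_1<t_2$. These functions are holomorphic near $y_0$, and we call them the \emph{sheets} of the chord. The real region between the graphs, over a small ball around $y_0$, is the \emph{tube} of the chord.

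For $\kappa>0$ and small $\varepsilon>0$ put
\[
A_\varepsilon=\operatorname{diag}(1,\varepsilon^2,\dots,\varepsilon^2),\qquad \cL=\nabla\cdot A_\varepsilon\nabla-\kappa^2=\partial_t^2+\varepsilon^2\Delta_y-\kappa^2 .
\]
Let $B_\rho\subset\CC^{d-1}$ be a polydisc of radius $\rho$, and let $\Omega_R=\{t\in\CC:|t|<R\}\times B_\rho$.

\begin{lem}\label{lem:CK}
Let $h$ be holomorphic near $\overline{B_{2\rho}}$, and let $R>\sup|h|$. If $\varepsilon$ is small, then for all bounded holomorphic $f,g$ on $B_{2\rho}$ there is a unique holomorphic solution of $\cL U=0$ in $\Omega_R$ with
\[
U=f,\qquad(1,-\nabla h)\cdot A_\varepsilon\nabla U=g\qquad\text{on }t=h(y).
\]
It satisfies $\sup|U|\le C(\sup|f|+\sup|g|)$, with $C$ independent of $\varepsilon$.
\end{lem}
\begin{proof}
For small $\varepsilon$ the function $1+\varepsilon^2\nabla h\cdot\nabla h$ is close to $1$, so there is a unique formal solution in powers of $s=t-h(y)$. In the variables $(s,y)$, the vector $W=(U,\partial_tU,\varepsilon\nabla_yU)$ satisfies
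\[
\partial_sW=\Big(M_0(y)+\varepsilon\sum\nolimits_lM_l(y)\partial_{y_l}\Big)W,
\]
with holomorphic matrices bounded uniformly in $\varepsilon$. By Cauchy's inequalities, the coefficient of $s^j$ is bounded on $B_\rho$ by $C(C+C\varepsilon j)^j/j!$ times the size of the data. So the series converges for $|s|\le2R$, with a bound uniform in small $\varepsilon$.
\end{proof}

For $f\in H^1(D)$ let $u^f$ solve $\cL u^f=0$ in $D$ with $u^f=f$ on $\partial D$. Suppose that $f$ extends holomorphically to fixed complex balls around the two ends of the chord. We then write $[f]$ for the sum of $\|f\|_{H^1(D)}$ and the supremum of $|f|$ on these balls, and we put $f_i(y)=f(t_i(y),y)$.

\begin{lem}\label{lem:thin}
There is a polydisc $B_\rho$ centered at $y_0$ with the following property. For every large $R$ and all sufficiently small $\varepsilon$, the function $u^f$ extends holomorphically from the tube to $\Omega_R$, and $\sup_{\Omega_R}|u^f|\le C[f]$ with $C$ independent of $\varepsilon$. As $\varepsilon\to0$,
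\begin{equation}\label{eq:limit}
u^f\longrightarrow\frac{f_1\sinh\kappa(t_2-t)+f_2\sinh\kappa(t-t_1)}{\sinh\kappa(t_2-t_1)}\qquad\text{locally uniformly in }\Omega_R .
\end{equation}
\end{lem}
\begin{proof}
We obtain uniform analyticity in $y$ by a parameter trick, as in \cite{Ang90}. Let $\chi(y)$ be a cut-off function with small support, equal to $1$ near $y_0$. Let $\chi_i(t)$ be a cut-off function equal to $1$ near $t_i(y_0)$, and choose $\chi_1,\chi_2$ to vanish on an interval $J$ in the middle of the chord. For small $\zeta\in\RR^{d-1}$ put $y'=y+\zeta\chi(y)$ and
\[
\Theta_\zeta(t,y)=\Big(t+\sum\nolimits_i\chi_i(t)\big(t_i(y')-t_i(y)\big),\ y'\Big)
\]
in the tube. Extended by the identity, $\Theta_\zeta$ is a bi-Lipschitz map of $D$ onto itself.

The function $w_\zeta=u^f\circ\Theta_\zeta$ solves a variational problem whose coefficients are holomorphic in $\zeta$. Its boundary values are those of $f+\sum_i\chi_i(t)(f_i(y')-f_i(y))$, where the sum is set to zero outside the tube. This function is holomorphic in $\zeta$ and has $H^1$ norm at most $C[f]$. Since $y'$ does not depend on $t$, the derivative $\partial_t$ is transformed into a multiple of itself. Consequently the new bilinear form differs from the original one by $O(|\zeta|)$ relative to the energy $\|\partial_tw\|^2+\varepsilon^2\|\nabla_yw\|^2+\kappa^2\|w\|^2$, uniformly in $\varepsilon$. By the Lax--Milgram lemma, $w_\zeta$ is holomorphic in a fixed complex neighborhood of $\zeta=0$, with energy at most $C[f]^2$.

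For $t\in J$ and $y$ in a small ball $\omega$ around $y_0$, we have $w_\zeta(t,y)=u^f(t,y+\zeta)$. Hence
\[
\|\partial_y^\alpha(u^f,\partial_tu^f)\|_{L^2(J\times\omega)}\le C^{|\alpha|+1}\alpha!\,[f].
\]
Summing over $\alpha$ with geometric weights, we find $t_0\in J$ for which the same bounds hold on $\{t_0\}\times\omega$, with a larger $C$. So the Cauchy data of $u^f$ on $t=t_0$ extend to a fixed polydisc and are bounded there by $C[f]$. Lemma~\ref{lem:CK} with $h=t_0$ gives the extension, which agrees with $u^f$ in the tube by analyticity. Every limit as $\varepsilon\to0$ solves $\partial_t^2u=\kappa^2u$ and equals $f_i$ on $t=t_i(y)$. Montel's theorem gives \eqref{eq:limit}.
\end{proof}

\begin{lem}\label{lem:exp}
Let $\alpha,\beta$ be holomorphic near $y_0$. Assume that $\alpha+\beta$ is not constant and that none of $\alpha$, $\beta$, $\alpha-\beta$ vanishes identically. There is a discrete set $S\subset\RR$ with the following property. If $H$ is a finite-dimensional space of holomorphic germs at $y_0$ and $\kappa\notin S$ is large enough, then
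\begin{equation}\label{eq:exp}
g\sinh\kappa(\alpha+\beta)=f_1\sinh\kappa\beta+f_2\sinh\kappa\alpha
\end{equation}
has no solution $g,f_1,f_2\in H$ with $f_1\ne0$ and $f_2\ne0$.
\end{lem}
\begin{proof}
If finitely many functions $F_j$ have pairwise non-constant differences, then the sum of the spaces $e^{\kappa F_j}H$ is direct for large $\kappa$. To see this, take a point $y_1$ where the gradients $\nabla F_j$ are distinct. Choose a basis of $H$ whose lowest order Taylor terms at $y_1$ are linearly independent. After the substitution $y=y_1+\eta/\kappa$ and a normalization, the resulting bases converge to polynomials in $\eta$ times $e^{\nabla F_j(y_1)\cdot\eta}$. These limits are linearly independent.

We may therefore group the exponents $\pm\alpha,\pm\beta,\pm(\alpha+\beta)$ in \eqref{eq:exp} modulo constants, and the terms in each group must cancel. If $\alpha$ is constant, we get $\sinh\kappa\alpha=0$, and similarly if $\beta$ is constant. If $\alpha-\beta$ is constant, we get $f_1=-f_2e^{\pm\kappa(\alpha-\beta)}$ with both signs, so $\sinh\kappa(\alpha-\beta)=0$. These conditions define $S$. In the remaining case, $\alpha$ is alone in its group unless $2\alpha+\beta$ is constant, and $\beta$ is alone unless $\alpha+2\beta$ is constant. The two exceptions cannot both occur, so $f_1=0$ or $f_2=0$.
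\end{proof}

The next proposition is the central step. It says that a sheet has essentially one partner.

\begin{prop}\label{prop:key}
Let $X_0$ satisfy (i) and (ii) of Proposition~\ref{prop:cont}. Let $t_1,t_2$ be the sheets of a regular chord over $y_0$, with $\nabla t_1(y_0)\ne\nabla t_2(y_0)$. Suppose that the two sheets $h_1,h_2$ of some parallel regular chord continue analytically, along a path in $\CC^{d-1}$, to germs $t_1,\tau$ at $y_0$. Then $\tau=t_2$ or $\tau=(t_1+t_2)/2$.
\end{prop}

\begin{proof}
Let $\Phi$ be the Neumann eigenspace of $\lambda_N$, and let $n=\dim\Phi$. Its elements extend analytically across the analytic part of $\partial D$ \cite{MN57}, so $[\varphi]\le C\|\varphi\|_{\cH}$ on $\Phi$. Fix a finite set of values of $\kappa$. Fix $R$ larger than the modulus of all the sheets involved, along the whole path. Then take $\varepsilon$ so small that Lemma~\ref{lem:thin} applies at $y_0$, and Lemma~\ref{lem:CK} applies on a finite chain of polydiscs covering the path. In Steps 1--3, $\kappa$ and $\varepsilon$ are fixed.

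\emph{Step 1: almost polynomial data.} By (i) and (ii), there are $M_m\to\infty$ such that $\sigma_m\le e^{-mM_m^2}$ on a neighborhood in $X_0$ of $(A_\varepsilon,-\kappa^2,0,\lambda_N)$. Call a sequence \emph{tame} if it is $O(e^{CmM_m})$ for some $C$, and \emph{tiny} if it is $O(e^{-\gamma mM_m^2})$ for some $\gamma>0$. By the two-constants theorem, locally tame holomorphic functions on a connected open set are locally tiny as soon as they are tiny on one open subset, real or complex. The same holds for solutions of $\cL w=0$ on a real domain, since these extend to a complex neighborhood.

Put $a_m=-e^{-mM_m}$. The Weierstrass preparation theorem gives $\lambda_m\to\lambda_N$ such that $(A_\varepsilon,-\kappa^2,a_m,\lambda_m)\in X_0$. Choose normalized solutions $(u_m,v_m)$ of \eqref{eq:fam} at these points with $\|T_mv_m\|_{\cH}$ tiny, and put $P_m=\Pi_mv_m$. Then $u_m=u^{v_m}$, and $v_m$ is an eigenfunction for a perturbation of size $O(|a_m|)$ of the Neumann form. Hence there are $\varphi_m\in\Phi$, with norms bounded above and below, such that
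\begin{equation}\label{eq:phi}
\|v_m-\varphi_m\|_{\cH}\le C|a_m| .
\end{equation}

\emph{Step 2: transport along the path.} For a sheet $h$, let $U_m^h$ be the solution from Lemma~\ref{lem:CK} with data
\[
U^h_m=P_m,\qquad(1,-\nabla h)\cdot A_\varepsilon\nabla U_m^h=a_m^{-1}(1,-\nabla h)\cdot\nabla P_m\qquad\text{on }t=h(y).
\]
It is tame by \eqref{eq:BW}.

If $h$ is a sheet of one of our two real chords, then $u_m-U_m^h$ is locally tiny in the tube of that chord. Indeed, near the corresponding end, this difference has tiny Cauchy data in $H^{1/2}\times H^{-1/2}$. Its extension by zero $w$ is therefore tame in $L^2$, and $\cL w$ is tiny in $H^{-2}$. Subtract from $w$ the convolution of a cut-off of $\cL w$ with a fundamental solution, which is tiny in $L^2$. What remains is a tame solution in a ball that is tiny outside $D$, and so it is tiny. The smallness then spreads along the tube.

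It follows that $U_m^{h_1}-U_m^{h_2}$ is tiny over the first polydisc. By uniqueness, the solutions over consecutive polydiscs continue each other, so the difference stays tiny along the path. At the end of the path we conclude that
\begin{equation}\label{eq:third}
(U_m^{t_1}-P_m)(\tau(y),y)\quad\text{is tiny near }y_0 .
\end{equation}

\emph{Step 3: the limit $m\to\infty$.} The difference $u_m-u^{P_m}$ is tiny in $H^1(D)$, and $|u^{P_m}|\le C^m$ on $\Omega_R$ by Lemma~\ref{lem:thin}. Hence $U_m^{t_1}-u^{P_m}$ is locally tiny in $\Omega_R$. By \eqref{eq:phi}, the difference $u^{P_m}-u^{\varphi_m}$ is $O(|a_m|)$ in $H^1(D)$, and it is $O(C^m)$ on $\Omega_R$. Since $|a_m|$ is negligible, the two-constants theorem shows that it tends to zero locally uniformly in $\Omega_R$. Finally, $P_m-\Pi_m\varphi_m=O(C^m|a_m|)$ on compact sets. With \eqref{eq:third} this gives
\begin{equation}\label{eq:rank}
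(u^{\varphi_m}-\Pi_m\varphi_m)(\tau(y),y)\longrightarrow0\quad\text{uniformly near }y_0 .
\end{equation}

\emph{Step 4: counting dimensions.} The functions $(\Pi_m\varphi)(\tau(y),y)$, $\varphi\in\Phi$, form a space of dimension at most $n$ that does not depend on $\kappa$. Pass to a subsequence along which $\varphi_m$ converges for each of our values of $\kappa$. By \eqref{eq:rank}, we obtain unit vectors $\varphi^\kappa\in\Phi$ such that the functions $u^{\varphi^\kappa}(\tau(y),y)$ span a space of dimension at most $n$. Now let $\varepsilon\to0$ along a subsequence for which these unit vectors converge. By \eqref{eq:limit}, the same dimension bound holds for the functions
\[
g_\kappa=\frac{\varphi_1^\kappa\sinh\kappa(t_2-\tau)+\varphi_2^\kappa\sinh\kappa(\tau-t_1)}{\sinh\kappa(t_2-t_1)},\qquad\varphi^\kappa_i(y)=\varphi^\kappa(t_i(y),y),
\]
where $\varphi^\kappa$ now denotes the limit. The finite set of values of $\kappa$ was arbitrary. By a diagonal argument, the bound holds for any prescribed sequence $\kappa\to\infty$, with suitable unit vectors $\varphi^\kappa$. Thus all $g_\kappa,\varphi_1^\kappa,\varphi_2^\kappa$ lie in one finite-dimensional space. Moreover $\varphi_i^\kappa\ne0$, because a Neumann eigenfunction cannot vanish on an open piece of $\partial D$.

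Put $\alpha=\tau-t_1$ and $\beta=t_2-\tau$. Then $\alpha+\beta$ is not constant, and $\alpha\not\equiv0$ because $h_1\not\equiv h_2$. If the conclusion were false, $\beta$ and $\alpha-\beta$ would not vanish identically either. Choosing the sequence outside $S$, we would contradict Lemma~\ref{lem:exp}.
\end{proof}

\section{Scattering by homogeneous inhomogeneities}\label{sec:main}
\subsection{Preliminaries}
In this subsection we assume that some $X_0$ satisfies (i) and (ii) of Proposition~\ref{prop:cont}. We also assume that $\partial D\subset Z=\{x\in\CC^d:Q(x)=0\}$, where $Q\not\equiv0$ is entire.

If $p\in\partial D$ is a smooth point of $Z$, then $\partial D$ is real analytic near $p$, and $Z$ is its complexification there. From now on we call such points \emph{regular}, and we require the ends of a regular chord to be regular. The other points of $\partial D$ form a closed set of zero $(d-1)$-dimensional measure. By Sard's theorem, almost every line with a given direction contains only regular chords. Likewise, almost every chord issuing from a given regular point is regular.

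A regular chord is \emph{good} if the tangent hyperplanes at its ends are not parallel and its midpoint is not in $Z$. Where the tangent hyperplanes are not parallel, the midpoint is a submersion as a function of the two ends. So almost every such chord is good. The continuation of a sheet stays in $Z$. Hence, \emph{for a good chord, Proposition~\ref{prop:key} gives $\tau=t_2$.} The same is true with the two ends exchanged.

\begin{lem}\label{lem:conic}
Let $\Sigma$ be a real $2$-plane containing a good chord with ends $p_1,p_2$. Then the germs $\gamma_i$ of $\partial D\cap\Sigma$ at $p_i$ lie on a common conic, possibly a pair of lines.
\end{lem}
\begin{proof}
The function $Q$ does not vanish identically on the complexification $\Sigma_\CC$. Let $x_i:C_i\to\Sigma_\CC$ be the normalization of the irreducible component of $Z\cap\Sigma_\CC$ containing $\gamma_i$. Choose coordinates $(\xi,\eta)$ on $\Sigma$ in which the chord has direction $(1,0)$. For small real $b$ and $p\in\gamma_1$ near $p_1$, the chord from $p$ in the direction $e_b=(1,b)$ is good. Let $\iota_b(p)\in\gamma_2$ be its other end.

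\emph{Step 1: for all but countably many $b$, the map $\iota_b$ extends to a biholomorphism $C_1\to C_2$.} Let $W$ be the irreducible component of
\[
\{(p,\ell)\in C_1\times\CC:\ Q(x_1(p)+\ell e_b)=0\}
\]
containing the real chords just described. Off a discrete subset of $W$, both $x_1(p)$ and $x_1(p)+\ell e_b$ are smooth points of $Z$ at which $e_b$ is transversal. Along a path in $W$ that avoids this subset, the corresponding pair of sheets continues analytically. By Proposition~\ref{prop:key}, the fiber $W_p=\{\ell:(p,\ell)\in W\}$ is therefore a single point for all but countably many $p\in\gamma_1$ near $p_1$.

We spread this property over $C_1$ as in the proof of the scarcity theorem \cite{Aup91}. Off the discrete set where $0\in W_p$, define
\[
\psi(p)=\max_{\ell,\ell'\in W_p}\log\Big|\frac1{\ell\ell'}\Big(\frac1\ell-\frac1{\ell'}\Big)\Big| .
\]
As in Step 3 of the proof of Proposition~\ref{prop:cont}, $\psi$ is subharmonic. It equals $-\infty$ on a set of positive length, hence everywhere. So $W$ is the graph of a holomorphic function $\ell(p)$ over an open set. The function $1/\ell$, extended by zero, is continuous away from the zeros of $\ell$. By Rad\'o's theorem, $\ell$ is meromorphic on $C_1$.

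A pole of $\ell$ produces a puncture of $C_2$ whose limit in the projective plane is the point at infinity in the direction $e_b$. A Riemann surface has only countably many punctures, so this happens for only countably many $b$. For the other $b$, the map $p\mapsto x_1(p)+\ell(p)e_b$ lifts to a holomorphic map $C_1\to C_2$. Exchanging the ends gives its inverse.

\emph{Step 2: the automorphism group.} Fix one of these values $b_0$ and put $g_b=\iota_{b_0}^{-1}\circ\iota_b$. These are uncountably many distinct automorphisms of the noncompact surface $C_1$. Hence $C_1$ is conformally the plane, the punctured plane, the disc, the punctured disc or an annulus \cite[\S V.4]{FK92}. In these models all automorphisms are M\"obius maps. Near $p_1$ the map $g_b$ is analytic in $b$, so $g_b$ is an analytic curve in $\operatorname{Aut}(C_1)$ for all small $b$. Its velocity fields $V_b=(\partial_bg_b)\circ g_b^{-1}$ are tangent to $\gamma_1$ and do not vanish near $p_1$.

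Suppose first that the $V_b$ are real multiples of a single field, and let $s$ be its flow parameter on $\gamma_1$. Then $s(g_bp)=s(p)+\sigma(b)$ with $\sigma'\ne0$. So $p\in\gamma_1$, $p'\in\gamma_2$ and the point at infinity in the direction $e_b$ are collinear exactly when
\[
s(p)-s(\iota_{b_0}^{-1}p')+\sigma(b)=0 .
\]
We use the converse of Abel's theorem, known in this case as the Graf--Sauer theorem \cite{Gri76}. It states that three disjoint analytic arcs transversal to a line lie on a cubic, provided they carry parameters whose sum vanishes on the triples cut out by all nearby lines. Here the cubic contains the line at infinity, so $\gamma_1\cup\gamma_2$ lies on a conic.

\emph{Step 3: the remaining case.} Otherwise the $V_b$ generate a real Lie algebra of dimension at least two whose elements are all tangent to $\gamma_1$. On each of the listed surfaces except the plane, a subalgebra of dimension at least two either does not exist or is transitive. Hence $C_1=C_2=\CC$, and $\iota_b$ is affine. We show that both curves are lines.

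Suppose that $x_1(\CC)$ is not a line. With $y_b=\eta-b\xi$ we have
\begin{equation}\label{eq:yb}
y_b\circ x_1=y_b\circ x_2\circ\iota_b .
\end{equation}
The slope of $x_1$ is a non-constant meromorphic function. By Picard's theorem, for all but countably many $b$ the function $y_b\circ x_1$ has a nondegenerate critical point $s_b$ such that $x_1(s_b)$ is a smooth point of $x_1(\CC)\cup x_2(\CC)$. By \eqref{eq:yb}, $\iota_b(s_b)$ is a critical point of $y_b\circ x_2$. Differentiating \eqref{eq:yb} in $b$ and evaluating at $s_b$, we find that $x_1(s_b)$ and $x_2(\iota_bs_b)$ have the same $\xi$ coordinate. They have the same $y_b$ coordinate too, so they coincide.

Since this point is smooth, the two curves are the same, and we may take $x_2=x_1$. Then $\iota_b$ fixes $s_b$ and preserves a function with a nondegenerate critical point there. So its linear part is $\pm1$, and as $\iota_b$ is not the identity, it is $-1$. Thus the $g_b$ are translations. The $V_b$ are then constant fields tangent to one arc, hence real multiples of each other. This is a contradiction. The same argument applies to $x_2$.
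\end{proof}

\begin{lem}\label{lem:quadric}
The germs of $\partial D$ at the two ends of a good chord lie on a common quadric.
\end{lem}
\begin{proof}
Let the chord lie on $y=0$, and put $L_i=t-t_i(0)-\nabla t_i(0)\cdot y$. Choose a quadratic form $B(y)$ such that $q=L_1L_2+B(y)$ is $O(|y|^3)$ on the first sheet. On the second sheet $q=O(|y|^2)$.

In a plane $y=\sigma e$, $\sigma\in\RR$, let $q_e=0$ be the conic from Lemma~\ref{lem:conic}. On the line $\sigma=0$ the polynomial $q_e$ is a multiple of $q$. So $q_e-\alpha q=\sigma h$, with $\alpha$ constant and $h$ affine. Second order vanishing along both arcs shows that $h$ vanishes at both ends of the chord, so $h$ is a multiple of $\sigma$. Third order vanishing along the first arc gives $h=0$. Hence $\alpha\ne0$, and $q$ vanishes on both arcs. These arcs sweep out the two germs.
\end{proof}

\begin{prop}\label{prop:ell}
Under the assumptions of this subsection, $D$ is an ellipsoid.
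\end{prop}
\begin{proof}
\emph{Case 1: the germ of $\partial D$ at some regular point $p$ is not contained in a hyperplane.} Then every regular chord from $p$ is a limit of good chords. By Lemma~\ref{lem:quadric} the germ lies on a quadric $q=0$. This quadric is unique because the germ is not flat, and so all regular chords from $p$ end on it.

Write $q(p+w)=\nabla q(p)\cdot w+q_2(w)$. For almost every inward unit vector $e$, the chord from $p$ has length $-\nabla q(p)\cdot e/q_2(e)\in(0,\diam D]$. Thus $\nabla q(p)\ne0$ and, after a change of sign,
\[
q_2(w)\ge|\nabla q(p)\cdot w|\,|w|/\diam D\qquad\text{for all }w\in\RR^d .
\]
If $q_2(w_0)=0$ with $w_0\ne0$, then $q_2(w+jw_0)=q_2(w)$ for all $j$. This contradicts the inequality as $j\to\infty$, when $\nabla q(p)\cdot w\ne0$. So $q_2$ is positive definite, and $\mathcal E=\{q<0\}$ is an ellipsoid. The chords from $p$ are dense in $\mathcal E$, and their ends are dense in $\partial\mathcal E$. A Lipschitz domain is the interior of its closure, so $\mathcal E\subset D$ and $\partial\mathcal E\subset\partial D$. Since $D$ is connected, $D=\mathcal E$.

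\emph{Case 2: the germs at all regular points are flat.} We show that this is impossible. The regular points lie on finitely many hyperplanes contained in $Z$. By Fubini's theorem we can choose a regular point $p$, on a hyperplane $H_1$, such that almost every chord from $p$ either is good or ends on a hyperplane parallel to $H_1$. Chords making a small angle with $H_1$ cannot reach these parallel hyperplanes. So some good chord from $p$ ends on a hyperplane $H$ that is not parallel to $H_1$.

Let $G$ be the set of directions of all good chords from $p$ that end on $H$. Let $F\subset H_1$ be a ball of regular points centered at $p$. If $e\in G$, then Proposition~\ref{prop:key} shows that every regular chord from $F$ in the direction $e$ ends on $H$, since affine sheets continue along any path. Hence the open prism with base $F$ and direction $e$, cut off by $H$, lies in $D$, and its top lies in $\partial D$.

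Now let $e'$ be within distance $\delta$ of $e$. If $\delta$ is small, the ray from $p$ in the direction $e'$ stays in the cylinder over $F$ for a length greater than $\diam D$. It must therefore leave the prism through the top. Thus almost every such $e'$ is in $G$. The number $\delta$ is uniform for $e$ in compact subsets of the open inward hemisphere. So the closure of $G$ is open and closed in that hemisphere, and $G$ is dense. But an open set of inward rays misses $H$, because $H$ is not parallel to $H_1$ and $p\notin H$. This is a contradiction.
\end{proof}

\subsection{Which shapes always scatter?}
We can now prove the main result.

\begin{thm}[Non-ellipsoidal shapes]\label{thm:main}
Let $D\subset\RR^d$, $d\ge2$, be a bounded connected Lipschitz domain with connected exterior, and suppose that $D$ is not an ellipsoid. Then the following hold for almost every material $(A,c)$.
\begin{enumerate}
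\item[(a)] No transmission eigenvalue is fully non-scattering. In particular, no simple transmission eigenvalue is a non-scattering wave number.
\item[(b)] Every incident field scatters at every wave number $k>0$, provided that $D$ satisfies one of these conditions:
\begin{enumerate}
\item[(H1)] $\partial D$ lies in the zero set of a nonzero entire function, as is the case when $D$ is semialgebraic;
\item[(H2)] each real Dirichlet eigenspace of $D$ is irreducible under the group of isometries of $D$, as is the case when the Dirichlet spectrum is simple.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
If (a) or (b) fails, Proposition~\ref{prop:cont} provides a component $X_0$. By Proposition~\ref{prop:ell}, we reach a contradiction once we know (H1).

If (a) fails, then $\Psi$ contains a nonzero entire function, which vanishes on $\partial D$. This gives (H1).

If (b) fails under (H2), consider the quadratic form $\|T_mv\|^2_{\cH}$ on $\Psi$. It is real and invariant under the isometries of $D$, because these preserve $\cP_m$ and the norm of $\cH$. By Schur's lemma it equals $\sigma_m(\theta_D)^2\|v\|^2_{H^1}$. Property (i) and Lemma~\ref{lem:entire} show that every element of $\Psi$ is entire. This again gives (H1).
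\end{proof}

The exceptional null set cannot be dropped. For a rectangle with $A=aI$ and $c=a$, all transmission eigenvalues are non-scattering \cite{CHLX}. For ellipsoids the same is shown there for these special materials. The polynomial argument of \cite{KS92} extends it to all materials.

\begin{thm}[Ellipsoids]\label{thm:ell}
If $D$ is an ellipsoid, then for every material every transmission eigenvalue is fully non-scattering.
\end{thm}
\begin{proof}
Consider the equations $\nabla\cdot A\nabla u=f_1$ and $\Delta v=f_2$ with the boundary conditions in \eqref{eq:TE}. The problem is Fredholm of index zero. Since $A-I$ is definite, its kernel consists of the pairs of equal constants. So it is solvable when $\int_Df_1=\int_Df_2$, and a solution operator $G$ is compact from this subspace of $L^2(D)^2$ to $H^1(D)^2$.

Let $D=\{q<0\}$ with $q$ quadratic. Consider the linear map
\[
(u,v)\mapsto\big(\nabla\cdot A\nabla u,\ \Delta v,\ (u-v)|_{\partial D},\ \nabla q\cdot(A\nabla u-\nabla v)|_{\partial D}\big)
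\]
from $\cP_{m+2}^2$ to $\cP_m^2\times(\cP_{m+2}|_{\partial D})^2$. These two spaces have the same dimension, and the kernel has dimension one. So the range is the hyperplane given by the divergence theorem. Hence $G$ maps admissible pairs in $\cP_m^2$ into $\cP_{m+2}^2$.

Let $(u,v)$ be an eigenfunction, and let $E_m$ be its distance to $\cP_m^2$ in $H^1(D)^2$. Up to a constant, $(u,v)=Gf$ with $f=-k^2(cu,v)$. The $L^2$ projection $\Pi^0_m$ onto $\cP^2_m$ preserves integrals, so
\[
E_{m+2}\le\|G(I-\Pi_m^0)\|\,\|(I-\Pi^0_m)f\|_{L^2}\le C\|G(I-\Pi_m^0)\|\,E_m .
\]
By compactness $\|G(I-\Pi_m^0)\|\to0$. So $E_m$ is negligible, and Lemma~\ref{lem:entire} applies.
\end{proof}

\begin{cor}\label{cor:char}
A domain $D$ as in Section~\ref{sec:form} is an ellipsoid if and only if the materials with a fully non-scattering wave number do not form a null set. Under (H1) or (H2), the word ``fully'' can be omitted.
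\end{cor}
\begin{proof}
It remains to see that transmission eigenvalues exist for an open set of materials. Fix small $\mu_0>0$ and $a>0$. For $A$ near $I$ and $0\le\mu\le\mu_0$, the second eigenvalue $\lambda$ of the form $\|\nabla v\|^2-a\langle\Lambda_{A,\mu}v,v\rangle$ is continuous in $(A,\mu)$ and close to the first positive Neumann eigenvalue. For $\mu>0$, the number $\sqrt\lambda$ is a transmission eigenvalue of the material $(aA,\,a\mu/\lambda)$. By the intermediate value theorem in $\mu$, these materials cover an open set.
\end{proof}

\section{Applications to inverse scattering}\label{sec:appl}
Sampling methods rely on the Herglotz functions $v_g(x)=\int_{\mathbb S^{d-1}}g(\omega)e^{ikx\cdot\omega}\,ds_\omega$. They also rely on the far field operator $F_k$, which maps $g\in L^2(\mathbb S^{d-1})$ to the far field pattern produced by $v_g$. Usually one has to exclude the transmission eigenvalues in order to know that $F_k$ is injective. The next result removes this restriction. Its second statement extends a lemma of \cite{CX21} from planar corners to general shapes.

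\begin{cor}
Suppose that $D$ is not an ellipsoid and satisfies (H1) or (H2). For almost every material and every $k>0$, the operator $F_k$ is injective and has dense range. Moreover, if $(u,v)$ is a transmission eigenfunction and $v_{g_j}\to v$ in $H^1(D)$, then $\|g_j\|_{L^2}\to\infty$.
\end{cor}
\begin{proof}
A nonzero element of $\ker F_k$ gives an incident field that does not scatter, which Theorem~\ref{thm:main} excludes. By reciprocity, injectivity implies dense range \cite{CCH}. If a subsequence of $g_j$ were bounded, a weak limit $g$ would satisfy $v=v_g$ in $D$, and again $v_g$ would not scatter.
\end{proof}

\section{Conclusions}\label{sec:conc}
Ellipsoids are the only shapes for which a whole transmission eigenspace can be invisible for a set of materials of positive measure. Among semialgebraic shapes, they are the only ones for which even a single wave can be invisible for such a set. Corners of exceptional aperture, edges and conical points of semialgebraic bodies need no separate treatment.

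Two questions are left open. First, we have not proved Theorem~\ref{thm:main}(b) for shapes that violate both (H1) and (H2). For these, the theorem leaves the possibility that a multiple transmission eigenvalue has a proper subspace of entire eigenfunctions. Second, we make no claim about a prescribed null set of materials, such as the isotropic ones, or about materials with $A-I$ indefinite. Section~\ref{sec:cont} applies unchanged when $A$ is kept equal to $I$ in \eqref{eq:fam}. So if $D$ is fully non-scattering for a set of scalar pairs $(a,c)$ of positive measure, it has an entire Dirichlet eigenfunction. Section~\ref{sec:chord}, however, uses anisotropy in an essential way.

\end{document}
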